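# A Short Proof of the Model-Checking Characterisation of the W-Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flum and Grohe (2005) proved that model-checking for the first-order fragment $\Sigma_{t,u}$ is $\mathrm W[t]$-complete, whether the vocabulary is binary or unrestricted. Their theorem includes the monotone and antimonotone normal forms of Downey and Fellows. We prove it by two direct reductions, one in each direction, with no preliminary reduction of the vocabulary and no algorithm for hypergraph covers. The method extends to their characterisations of the $\mathrm W^*$-hierarchy and the A-matrix.

## 1. Introduction

Parameterized intractability can be founded on either of two logical problems. *Weighted satisfiability* asks whether a propositional formula can be satisfied by making exactly $k$ variables true. *Model-checking* asks whether a short first-order sentence holds in a large structure. The classes $\mathrm W[t]$ are defined by the first problem, but the second is often easier to work with, so it is useful to be able to pass between them.

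Downey and Fellows [3, 4] showed that very restricted propositional formulas already give $\mathrm W[t]$-complete problems. Downey, Fellows, and Regan [5] described the classes in first-order terms, and Flum and Grohe sharpened the description, first for fixed vocabularies [7] and then for arbitrary ones [8]. The theorem in Section 4.3 of [8] combines the propositional and the first-order results, and it is this theorem that we reprove. A textbook treatment is in [9]. Buss and Islam [2] gave simplified proofs of the basic hardness results and of propositional normalisation.

The proof in [8] has two substantial parts. To translate propositional formulas, it enumerates the small minimal covers of certain hypergraphs and stores them in a structure. To translate back, it first brings the sentence into a special form over a binary vocabulary. This is done by the First-Order Normalisation Lemma, whose proof takes six further lemmas and uses different constructions for $t=1$ and $t\ge2$. The obstacle is that a relation of unbounded arity may have an exponentially large complement.

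We replace each part by one observation.

- The $k$ true variables of an assignment cut the list of variables into $k+1$ intervals. If a conjunction of $r$ literals is true, then $r$ of these intervals show it.
- For every atom, of any arity, there are polynomially many partial valuations of the leading variables that cover all valuations and each decide the atom. A valuation can therefore be replaced by one such choice per atom, subject only to pairwise consistency.

The second observation lets us translate an arbitrary $\Sigma_{t,u}$-sentence straight into the required monotone or antimonotone formula. That binary vocabularies and $u=1$ suffice is then a consequence of the two reductions, and no longer a step towards them.

Several ingredients are borrowed. Recording the gaps between consecutive true variables is an idea of Downey and Fellows [4], and Lemma 3.1 is standard. Papadimitriou and Yannakakis [10] reduced conjunctive queries to weighted satisfiability with one group of variables per atom. From [8] we take the evaluation of a parse tree by quantifiers, the projection of an atom to its leading variables, and the positive and negative ways of testing a group. Covering the complement of a relation by the gaps of a trie is familiar from join algorithms [1], and [8] uses lexicographic neighbours for a related purpose. Our contribution is to combine these ideas so that the reduction of [10] handles negation, unbounded arity and quantifier alternation at once.

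Sections 3 and 4 contain the whole proof and rely on no cited result. Section 5 treats the two other hierarchies.

## 2. Preliminaries

We follow the notation of [8].

### 2.1. Fixed-parameter tractability

An *fpt-reduction* maps an instance of size $n$ with parameter $k$ to an equivalent instance in time $f(k)\,n^{O(1)}$, the new parameter having size at most $f(k)$. Here $f$ is computable. We write $Q\le Q'$ if $Q$ reduces to $Q'$ in this way, and $[Q']$ for the class of all such $Q$.

### 2.2. Structures and first-order logic

Structures $\mathcal A$ are relational and have a finite nonempty universe $A$. Relations are given as lists of tuples. The class $\Sigma_{t,u}$ consists of the formulas
$$\exists\bar x\,\forall\bar y_1\,\exists\bar y_2\cdots Q\bar y_{t-1}\,\psi,$$
where the blocks alternate, $\psi$ is quantifier-free, $\bar x$ has any length, and each $\bar y_i$ has length at most $u$. For a class $\Phi$, let $\Phi[2]$ be its restriction to vocabularies of arity at most 2. The problem $p\text{-MC}(\Phi)$ asks whether a structure satisfies a sentence $\varphi\in\Phi$. The parameter is $\varphi$, and the vocabulary is not fixed.

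### 2.3. Propositional logic

Besides negation, formulas use the binary *small* connectives $\wedge,\vee$ and the *big* connectives $\bigwedge,\bigvee$, which apply to arbitrary finite sets. The *depth* is the nesting depth of all conjunctions and disjunctions, and the *weft* is that of the big ones. Let $\Omega_{t,d}$ contain the formulas of weft at most $t$ and depth at most $d$.

An assignment is identified with its set of true variables, and its *weight* is the size of this set. The problem $\mathrm{WSat}(\Gamma)$ asks whether $\alpha\in\Gamma$ is *$k$-satisfiable*, that is, satisfied by an assignment of weight $k$ to its variables. The parameter is $k$. By definition,
$$\mathrm W[t]=\bigcup_{d\ge t}[\mathrm{WSat}(\Omega_{t,d})].$$

Let $\Gamma_{0,r}$ contain the *terms* (iterated small conjunctions) and $\Delta_{0,r}$ the *clauses* (iterated small disjunctions) of at most $r$ literals. The class $\Gamma_{s+1,r}$ contains the big conjunctions of $\Delta_{s,r}$-formulas, and $\Delta_{s+1,r}$ the big disjunctions of $\Gamma_{s,r}$-formulas. A superscript $+$ or $-$ requires all literals to be positive or negative, respectively. We abbreviate
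$$\mathrm{NF}_t=\begin{cases}\Gamma^-_{1,2}&\text{if }t=1,\\ \Gamma^+_{t,1}&\text{if $t$ is even},\\ \Gamma^-_{t,1}&\text{if $t\ge3$ is odd.}\end{cases}$$

To *merge* means to write nested connectives of the same kind as one. To *pad* means to put a big connective with one argument on top, or to make the bottom terms or clauses big. The first kind of padding takes $\Gamma_{s,r}$ into $\Delta_{s+1,r}$, and the second takes it into $\Gamma_{s+1,1}$. The dual statements hold for $\Delta_{s,r}$. Signs of literals are preserved.

## 3. Normalisation

Each of the two reductions needs one preparatory lemma.

### 3.1. Propositional formulas

**Lemma 3.1.** *Fix $t,d\ge0$. A formula of weft at most $t$ and depth at most $d$ can be converted in polynomial time into an equivalent formula in $\Gamma_{t+1,2^d}$, and into one in $\Delta_{t+1,2^d}$.*

*Proof.* Move negations to the variables and use induction on $d$, for all $t$ at once. Literals only need padding. Otherwise we may assume by duality that the outermost connective is a conjunction.

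If it is big, its arguments have weft at most $t-1$ and hence equivalents in $\Gamma_{t,2^{d-1}}$. Merge these into one such formula and pad it in both ways.

If the formula is $\beta\wedge\gamma$, merging the $\Gamma$-forms of $\beta$ and $\gamma$ gives its $\Gamma$-form. From their $\Delta$-forms $\bigvee_i\beta_i$ and $\bigvee_j\gamma_j$ we obtain $\bigvee_{i,j}(\beta_i\wedge\gamma_j)$, and each $\beta_i\wedge\gamma_j$ merges into a formula in $\Gamma_{t,2^d}$.

Each of the $d$ levels increases the size at most quadratically. ∎

### 3.2. First-order atoms

Fix a structure $\mathcal A$ and variables $\bar x$. A *valuation* gives each of these variables a value in $A$. A partial valuation $p$ *decides* an atom $\lambda(\bar x,\bar y)$ if, for every $\bar b$, the truth value of $\lambda(\bar a,\bar b)$ is the same for all valuations $\bar a$ extending $p$. We denote this value by $\lambda[p,\bar b]$. It can be computed by trying any one extension.

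**Lemma 3.2 (Prefix Lemma).** *From $\mathcal A$, $\bar x$ and $\lambda$ one can compute in polynomial time a set $P_\lambda$ of partial valuations deciding $\lambda$ such that every valuation extends a member of $P_\lambda$.*

*Proof.* Treat equality as a relation with $|A|$ tuples. Let $z_1,\dots,z_s$ be the distinct variables of $\bar x$ that occur in $\lambda$. We read a word $a_1\dots a_j$ over $A$ with $j\le s$ as the partial valuation $z_1\mapsto a_1,\dots,z_j\mapsto a_j$.

Let $L$ be the set of words of length $s$ that satisfy $\lambda$ for some value of $\bar y$. Each tuple in the relation of $\lambda$ contributes at most one word, so $L$ can be read off from $\mathcal A$. Call a word of length at most $s$ *dead* if it is not a prefix of a word in $L$. Let $P_\lambda$ consist of $L$ and of all dead words that have no dead proper prefix.

A word of the latter kind is empty or extends a prefix of a word in $L$ by one letter. So there are at most $1+s|L||A|$ of them, and they are easily listed. A word in $L$ decides $\lambda$ because it fixes every $z_i$, and a dead word makes $\lambda$ false. Finally, every word of length $s$ is either in $L$ or has a shortest dead prefix. ∎

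For example, if $A=\{0,1\}$ and $L=\{000,011\}$, then $P_\lambda=\{000,\,011,\,1,\,001,\,010\}$.

Now let $\psi(\bar x)$ be any formula that does not quantify $\bar x$. A *choice* picks one $p_\lambda\in P_\lambda$ for each atom $\lambda$ of $\psi$. It is *consistent* if no two of the $p_\lambda$ give different values to the same variable. Every consistent choice extends to a valuation, and every valuation extends a consistent choice. This proves:

**Corollary 3.3.** *$\mathcal A\models\exists\bar x\,\psi$ if and only if, for some consistent choice, $\psi$ is true when each atom $\lambda$ is evaluated as $\lambda[p_\lambda,\cdot\,]$.*

## 4. Between propositional and first-order logic: the two reductions

### 4.1. From propositional to first-order logic

**Proposition 4.1.** *Let $d\ge t\ge1$.*

1. $\mathrm{WSat}(\Omega_{t,d})\le p\text{-MC}(\Sigma_{t,1})$.
2. $\mathrm{WSat}(\Gamma_{t,1})\le p\text{-MC}(\Sigma_{t,1}[2])$ *and* $\mathrm{WSat}(\Gamma_{1,2})\le p\text{-MC}(\Sigma_{1,1}[2])$.

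*Proof.* Let $X_1,\dots,X_m$ be the variables of the given formula and $k$ the parameter. Rewrite the formula as $\alpha\in\Delta_{t+1,r}$ with $r$ constant. For (1) use Lemma 3.1. For (2) put a disjunction with one argument on top, so that $r=1$ or $r=2$.

An *interval* is a pair $(a,b)$ with $0\le a<b\le m+1$. It *asserts* the literal $X_a$, unless $a=0$, and the literals $\neg X_c$ for $a<c<b$. A *chain* is a sequence of intervals
$$(a_0,a_1),\ (a_1,a_2),\ \dots,\ (a_k,a_{k+1})\qquad\text{with }a_0=0,\ a_{k+1}=m+1.$$
Chains correspond bijectively to the assignments $\{X_{a_1},\dots,X_{a_k}\}$ of weight $k$, and a chain asserts exactly the literals that are true under its assignment. Hence a term with at most $r$ literals is true if and only if some $r$ intervals of the chain, repetitions allowed, together assert all its literals.

Consider the parse tree of $\alpha$, with the root on level 0. A node $v$ on level $t$ carries a formula in $\Delta_{1,r}$ if $t$ is even and in $\Gamma_{1,r}$ if $t$ is odd. Let $\delta_v\in\Delta_{1,r}$ be this formula or its negation, respectively.

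The universe of our structure consists of the intervals and the nodes on levels $1,\dots,t$. It has the following relations:

- unary relations for the intervals starting at 0 and for those ending at $m+1$, and the binary relation of all pairs $((a,b),(b,c))$;
- the set $D$ of nodes on level 1, and the parent–child relation $E$;
- the set $R$ of all $(v,e_1,\dots,e_r)$ such that $v$ is on level $t$ and the intervals $e_1,\dots,e_r$ together assert all literals of some term of $\delta_v$.

As $r$ is constant, the structure is computable in polynomial time. The relations in the first item give a quantifier-free formula $\mathrm{chain}(x_0,\dots,x_k)$ defining the chains. For a chain $\bar x$, the formula
$$\theta=\bigvee_{0\le i_1,\dots,i_r\le k}R\,y_t\,x_{i_1}\dots x_{i_r}$$
says that the corresponding assignment satisfies $\delta_{y_t}$. Put $\psi_t=\theta$ for even $t$ and $\psi_t=\neg\theta$ for odd $t$. For $1\le j<t$ put
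$$\psi_j=\begin{cases}\forall y_{j+1}\,(Ey_jy_{j+1}\to\psi_{j+1})&\text{if $j$ is odd},\\ \exists y_{j+1}\,(Ey_jy_{j+1}\wedge\psi_{j+1})&\text{if $j$ is even}.\end{cases}$$
By downward induction, $\psi_j$ says that the assignment satisfies the formula at the node $y_j$ on level $j$. So the given formula is $k$-satisfiable if and only if the structure satisfies
$$\exists x_0\dots\exists x_k\,\exists y_1\,\big(\mathrm{chain}(\bar x)\wedge Dy_1\wedge\psi_1\big).$$
This sentence depends only on $k,t,r$, and its prenex form is in $\Sigma_{t,1}$. This proves (1).

If $r=1$, the vocabulary is binary. For an input in $\Gamma_{1,2}$ and $t=1$, the structure contains only one node. We then omit $y_1$, $D$ and the first place of $R$, and the vocabulary is again binary. This proves (2). ∎

### 4.2. From first-order to propositional logic

**Proposition 4.2.** *For all $t,u\ge1$, $\ p\text{-MC}(\Sigma_{t,u})\le\mathrm{WSat}(\mathrm{NF}_t)$.*

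*Proof.* Let $\mathcal A$ and $\varphi=\exists\bar x\,\forall\bar y_1\cdots Q\bar y_{t-1}\,\psi$ be given, with all quantified variables distinct. Let $\lambda_1,\dots,\lambda_K$ be the atoms of $\psi$. For each $i$ take a *group* $G_i$ of new propositional variables, labelled by the members of $P_{\lambda_i}$. We use every label twice, merely so that all variables occur in the formula $\chi^-$ below.

A *selection* is an assignment containing exactly one variable from each group. Two variables from different groups *clash* if their labels give different values to some variable of $\bar x$. Thus the clash-free selections represent the consistent choices. They are exactly the satisfying assignments of weight $K$ of each of the formulas
$$\chi^-=\bigwedge\{\neg X\vee\neg Y\mid X\ne Y,\ \text{and $X,Y$ share a group or clash}\},$$
$$\chi^+=\bigwedge_{i}\bigvee G_i\ \wedge\bigwedge_{\substack{X\in G_i,\ Y\in G_j\\ X,Y\text{ clash}}}\bigvee\big((G_i\cup G_j)\setminus\{X,Y\}\big).$$
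Here $\chi^-\in\Gamma^-_{1,2}$ and, after merging, $\chi^+\in\Gamma^+_{2,1}$.

Let $\mu$ be $\lambda_i$ or $\neg\lambda_i$, and let $\bar b=\bar b_1\dots\bar b_{t-1}$ be values for $\bar y_1\dots\bar y_{t-1}$. Let $U\subseteq G_i$ contain the variables whose labels make $\mu$ true at $\bar b$. Under a selection, both
$$\mu^+_{\bar b}=\bigvee_{X\in U}X\qquad\text{and}\qquad\mu^-_{\bar b}=\bigwedge_{X\in G_i\setminus U}\neg X$$
say that the label selected in $G_i$ makes $\mu$ true at $\bar b$.

If $t$ is even, write $\psi$ in conjunctive normal form and let $\varepsilon$ be $+$. If $t$ is odd, write it in disjunctive normal form and let $\varepsilon$ be $-$. Obtain $\psi_{\bar b}$ by replacing each literal $\mu$ with $\mu^\varepsilon_{\bar b}$, and expand the $t-1$ inner quantifier blocks over $A$:
$$\beta=\bigwedge_{\bar b_1}\bigvee_{\bar b_2}\cdots\ \psi_{\bar b}.$$
By Corollary 3.3, $\mathcal A\models\varphi$ if and only if $\chi^\varepsilon\wedge\beta$ is $K$-satisfiable. There are at most $|A|^{u(t-1)}$ tuples $\bar b$, the groups have polynomial size, and $K\le|\varphi|$. So this is an fpt-reduction, and only the shape of the formula remains to be checked.

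Let $t\ge2$. The outer connective of the normal form of $\psi$ merges with the connective of the last quantifier block. Its inner connective merges with those of the $\mu^\varepsilon_{\bar b}$. This leaves $t$ alternating layers, so $\beta\in\Gamma^\varepsilon_{t,1}$. Padding $\chi^\varepsilon$ and merging it with $\beta$ gives a formula in $\mathrm{NF}_t$.

If $t=1$, merging gives $\beta=\bigvee_c\bigwedge_{X\in B_c}\neg X$ for certain sets $B_c$. Add one more group with two variables for each $c$, and declare these two to clash with the members of $B_c$. A clash-free selection from the old groups can be extended to the new group without a clash precisely if it satisfies $\beta$. So we output the formula $\chi^-\in\mathrm{NF}_1$ for the enlarged system of groups, with parameter $K+1$. ∎

### 4.3. The W-hierarchy

**Theorem 4.3 (Flum and Grohe [8]).** *For all $t,u\ge1$,*
$$\mathrm W[t]=[p\text{-MC}(\Sigma_{t,u})]=[p\text{-MC}(\Sigma_{t,1}[2])].$$
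*Furthermore,*

- $\mathrm W[t]=[\mathrm{WSat}(\Gamma^+_{t,1})]$ *for even $t$;*
- $\mathrm W[t]=[\mathrm{WSat}(\Gamma^-_{t,1})]$ *for odd $t\ge3$;*
- $\mathrm W[1]=[\mathrm{WSat}(\Gamma^-_{1,2})]$.

*Proof.* Since $\Sigma_{t,1}[2]\subseteq\Sigma_{t,1}\subseteq\Sigma_{t,u}$, the two propositions give, for every $d\ge t$,
$$\mathrm{WSat}(\Omega_{t,d})\le p\text{-MC}(\Sigma_{t,u})\le\mathrm{WSat}(\mathrm{NF}_t)\le p\text{-MC}(\Sigma_{t,1}[2])\le p\text{-MC}(\Sigma_{t,u}).$$
All problems after the first are therefore equivalent and $\mathrm W[t]$-hard. They belong to $\mathrm W[t]$ because $\mathrm{NF}_t\subseteq\Omega_{t,t+2}$. ∎

## 5. Between propositional and first-order logic: further hierarchies

The Prefix Lemma also replaces the variants of first-order normalisation that [8] uses for its two other characterisations.

### 5.1. The W\*-hierarchy

The class $\mathrm W^*[t]$, introduced in [6], is $[\mathrm{WSat}^*(\Omega_t)]$. Here $\mathrm{WSat}^*(\Omega_t)$ asks whether a formula of weft at most $t$ and depth at most $k$ is $k$-satisfiable, with parameter $k$.

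Let $\Theta_{0,u}$ be the class of quantifier-free formulas, and let $\Theta_{s+1,u}$ consist of the Boolean combinations of formulas $\exists y_1\dots\exists y_u\,\psi$ with $\psi\in\Theta_{s,u}$. Up to vacuous quantifiers, $\Theta_{s,u}\subseteq\Theta_{s+1,u}$. The class $\Sigma^*_{t,u}$ consists of the formulas $\exists\bar x\,\psi$ with $\psi\in\Theta_{t-1,u}$.

The length of the terms now grows with the parameter, so the relation $R$ of Proposition 4.1 would be too large. At this point we do need a bounded search. It is a shortened form of the cover argument of [8].

**Lemma 5.1.** *Given $k$, $r$ and $\delta\in\Delta_{1,r}$, one can compute in time $(r+1)^k|\delta|^{O(1)}$ a family $\mathcal U$ of sets of at most $k$ variables, and a set $N(U)$ for each $U\in\mathcal U$, with the following property. An assignment $S$ of weight $k$ satisfies $\delta$ if and only if $U\subseteq S$ and $N(U)\cap S=\emptyset$ for some $U\in\mathcal U$.*

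*Proof.* If an assignment $U$ satisfies $\delta$, let $N(U)$ be the set of negated variables in the first term it satisfies. To generate $\mathcal U$, start from the set of unnegated variables of each term, and pass from $U$ to $U\cup\{X\}$ for each $X\in N(U)$. Discard any set that has more than $k$ elements or does not satisfy $\delta$. Each term generates at most $(r+1)^k$ sets.

If $U\subseteq S$ and $N(U)\cap S=\emptyset$, then $S$ satisfies the term defining $N(U)$. Conversely, suppose $S$ satisfies a term whose set of unnegated variables is $T$. Every set between $T$ and $S$ satisfies this term, so none of them is discarded. A maximal $U\in\mathcal U$ between $T$ and $S$ therefore has $N(U)\cap S=\emptyset$. ∎

**Theorem 5.2 ([8]).** *For all $t,u\ge1$,*
$$\mathrm W^*[t]=[p\text{-MC}(\Sigma^*_{t,u})]=[p\text{-MC}(\Sigma^*_{t,1}[2])].$$

*Proof.* Given $\mathcal A$ and $\exists\bar x\,\psi\in\Sigma^*_{t,u}$, form the groups of Proposition 4.2. Expand each quantifier block of $\psi$ into a big disjunction, replace each atom $\lambda$ at values $\bar b$ by $\lambda^+_{\bar b}$, and conjoin $\chi^-$. The result has weft at most $t$ and depth bounded in terms of $|\psi|$. Add groups with empty labels until their number $K$ exceeds this bound. By Corollary 3.3, this reduces $p\text{-MC}(\Sigma^*_{t,u})$ to $\mathrm{WSat}^*(\Omega_t)$.

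It remains to reduce $\mathrm{WSat}^*(\Omega_t)$ to $p\text{-MC}(\Sigma^*_{t,1}[2])$. Let $(\alpha,k)$ be given, where we may assume $k\ge1$, and put $r=2^k$. Replace each $\bigwedge$ by $\neg\bigvee\neg$. Cutting a subformula $\beta$ at its topmost big disjunctions and variables expresses it as $f_\beta(\beta_1,\dots,\beta_r)$, with a Boolean function $f_\beta$ and big disjunctions $\beta_j$. A variable counts here as a disjunction with one argument, and unused places hold empty disjunctions.

If $\beta$ has weft at most $s+1$, the arguments of $\beta_j$ have weft at most $s$. In particular, if $\beta$ has weft at most 1, they have at most $r$ variables each. In that case we rewrite $\beta_j$ in $\Delta_{1,r}$ and apply Lemma 5.1 to it.

Take the subformulas of $\alpha$ as the universe, with the following relations:

- unary relations for the set of variables, for $\{\alpha\}$, and for $F_f=\{\beta\mid f_\beta=f\}$, where $f$ ranges over the $r$-ary Boolean functions;
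- binary relations $E_j$ linking $\beta$ to the arguments of $\beta_j$;
- for $0\le h\le k$, the set $R_{j,h}$ of all $(\beta,Y_1,\dots,Y_h,Y)$ such that $\beta$ has weft at most 1, the set $U=\{Y_1,\dots,Y_h\}$ is in the family for $\beta_j$, and $Y$ is a variable outside $N(U)$.

Writing $\bar x_J$ for the subtuple of $x_1\dots x_k$ indexed by $J$, define
$$\eta_{1,j}(y)=\bigvee_{J\subseteq\{1,\dots,k\}}\ \bigwedge_{i=1}^kR_{j,|J|}\,y\,\bar x_J\,x_i,\qquad \eta_{s+1,j}(y)=\exists z\,\big(E_jyz\wedge\psi_s(z)\big),$$
$$\psi_s(y)=\bigvee_f\big(F_fy\wedge f(\eta_{s,1}(y),\dots,\eta_{s,r}(y))\big).$$
By induction, $\psi_s\in\Theta_{s-1,1}$. Moreover, if $\bar x$ lists $k$ distinct variables and $y$ has weft at most $s$, then $\psi_s(y)$ says that $\{x_1,\dots,x_k\}$ satisfies $y$. Hence the $\Sigma^*_{t,1}$-sentence
$$\exists\bar x\,\exists y\,\big(\text{“the $x_i$ are distinct variables and $y=\alpha$”}\wedge\psi_t(y)\big)$$
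expresses $k$-satisfiability.

To make the vocabulary binary, apply Corollary 3.3 to $\bar x$. Add the members of the sets $P_\lambda$ to the universe. Instead of $\bar x$, quantify variables $z_\lambda$, and require by unary and binary relations that they form a consistent choice. Replace each atom $\lambda$ containing some $x_i$ by a new atom expressing $\lambda[z_\lambda,\cdot\,]$. Such a $\lambda$ has at most one variable outside $\bar x$, so the new atom is at most binary. The other quantifiers are guarded by $\{\alpha\}$ or some $E_j$ and are unaffected by the new elements. All steps take fpt time, and the sentence depends only on $k$ and $t$. ∎

### 5.2. The A-hierarchy

An instance of $\mathrm{AWSat}_\ell(\Gamma)$ consists of $\alpha\in\Gamma$, a partition $I_1,\dots,I_\ell$ of its variables, and parameters $k_1,\dots,k_\ell$. The question is whether
$$\exists S_1\,\forall S_2\cdots QS_\ell:\quad S_1\cup\dots\cup S_\ell\text{ satisfies }\alpha,$$
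where $S_j$ ranges over the $k_j$-element subsets of $I_j$. The classes $\mathrm A[\ell,t]=\bigcup_{d\ge t}[\mathrm{AWSat}_\ell(\Omega_{t,d})]$ form the *A-matrix*.

A $\Sigma^{\ell,m}$-formula is a prenex formula with $\ell+m$ alternating blocks. The first block is existential, and each of the last $m$ has a single variable. The levels of the A-hierarchy are $\mathrm A[\ell]=[p\text{-MC}(\Sigma^{\ell,0})]$.

**Theorem 5.3 ([8]).** *For all $\ell,t\ge1$,*
$$\mathrm A[\ell,t]=[p\text{-MC}(\Sigma^{\ell,t-1})]=[p\text{-MC}(\Sigma^{\ell,t-1}[2])].$$
*For odd $\ell$, this class equals $[\mathrm{AWSat}_\ell(\Gamma_{t,2})]$ and, if $t\ge2$, also $[\mathrm{AWSat}_\ell(\Gamma_{t,1})]$. For even $\ell$ the same holds with $\Delta$ in place of $\Gamma$. In particular, $\mathrm A[\ell]=\mathrm A[\ell,1]$.*

*Proof.* We extend Propositions 4.1 and 4.2, dropping the restriction on signs. The theorem then follows from the same chain of reductions as Theorem 4.3, together with $\Gamma_{t,1}\subseteq\Gamma_{t,2}\subseteq\Omega_{t,t+2}$. Both constructions assume that the $\ell$th block is existential and allow any quantifiers before it. For even $\ell$, negate the instance before and after each construction. This exchanges $\Gamma$ and $\Delta$.

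*Extension of Proposition 4.1.* Form intervals and chains separately for each $I_j$. Let the $j$th quantifier block range over the chains of $k_j+1$ intervals of $I_j$, by relativising it to the corresponding chain formula. Let the disjunction in $\theta$ run over all $r$-tuples of variables from these $\ell$ blocks. The quantifier $\exists y_1$ joins the $\ell$th block. The rest of the proof, including part (2), is unchanged.

*Extension of Proposition 4.2.* Let $\bar x_1,\dots,\bar x_\ell$ be the unbounded blocks. For $j<\ell$, let $k_j$ be the length of $\bar x_j$ and
$$I_j=\{Y^j_{i,a}\mid1\le i\le k_j,\ a\in A\},$$
ordered lexicographically by $(i,a)$ for some order on $A$. A $k_j$-element subset of $I_j$ *spells* the tuple obtained by listing it in increasing order and reading off the indices $a$. Every such subset spells a tuple in $A^{k_j}$, and every tuple is spelled by some subset. So quantifying over subsets amounts to quantifying over $\bar x_j$, for either quantifier.

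Carry out the construction of Proposition 4.2 with $\bar x=\bar x_1\dots\bar x_\ell$ and one further group for each variable $v$ of each $\bar x_j$ with $j<\ell$. For every $Y^j_{i,a}\in I_j$, this group contains two variables that *point to* $Y^j_{i,a}$ and have the label $v\mapsto a$. Add the clauses

- $\neg Z\vee Y$, whenever $Z$ points to $Y$;
- $\neg Z\vee\neg Z'$, whenever $Z$ and $Z'$ belong to the groups of a variable and of its successor in the same block, and point to $Y$ and $Y'$ with $Y\ge Y'$.

After padding, the formula is in $\Gamma_{1,2}$ if $t=1$ and in $\Gamma_{t,1}$ otherwise. Let $I_\ell$ be the union of all groups and $k_\ell$ their number.

Fix $S_1,\dots,S_{\ell-1}$. A selection satisfies the new clauses precisely if its pointers list each $S_j$ in increasing order. Their labels then give $\bar x_1,\dots,\bar x_{\ell-1}$ the spelled values. The argument for Corollary 3.3, restricted to valuations with these values, shows that a suitable $S_\ell$ exists if and only if the subformula beginning with $\exists\bar x_\ell$ holds for these values. ∎

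## 6. Conclusions

The characterisation of the W-hierarchy needs only two reductions. One describes an assignment by intervals, and the other describes a valuation by prefixes. The second is insensitive to the arity of the vocabulary and to the arrangement of the inner quantifiers, which is why it serves for all three hierarchies. The first requires terms of bounded length, so a bounded search remains in the proof for the $\mathrm W^*$-hierarchy. Our arguments do not settle whether $\mathrm W^*[t]=\mathrm W[t]$ for $t\ge3$.

## References

[1] M. Abo Khamis, H.Q. Ngo, C. Ré, and A. Rudra. Joins via geometric resolutions: Worst case and beyond. *ACM Transactions on Database Systems*, 41(4), 2016.

[2] J.F. Buss and T. Islam. Simplifying the weft hierarchy. *Theoretical Computer Science*, 351:303–313, 2006.

[3] R.G. Downey and M.R. Fellows. Fixed-parameter tractability and completeness I: Basic results. *SIAM Journal on Computing*, 24:873–921, 1995.

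[4] R.G. Downey and M.R. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. *Theoretical Computer Science*, 141:109–131, 1995.

[5] R.G. Downey, M.R. Fellows, and K.W. Regan. Descriptive complexity and the W hierarchy. In *Proof Complexity and Feasible Arithmetics*, DIMACS Series 39, pages 119–134. AMS, 1998.

[6] R.G. Downey, M.R. Fellows, and U. Taylor. The parameterized complexity of relational database queries and an improved characterization of W[1]. In *Proceedings of DMTCS '96*, pages 194–213. Springer, 1996.

[7] J. Flum and M. Grohe. Fixed-parameter tractability, definability, and model checking. *SIAM Journal on Computing*, 31:113–145, 2001.

[8] J. Flum and M. Grohe. Model-checking problems as a basis for parameterized intractability. *Logical Methods in Computer Science*, 1(1:2):1–36, 2005. arXiv:cs/0502005.

[9] J. Flum and M. Grohe. *Parameterized Complexity Theory*. Springer, 2006.

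[10] C.H. Papadimitriou and M. Yannakakis. On the complexity of database queries. *Journal of Computer and System Sciences*, 58:407–427, 1999.
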